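\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Bounded Sobolev Solutions of Hodge Systems below the Critical Exponent and Their Applications
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 35F05, 46B70, 42B25.
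\endgraf {\it Key words and phrases.} Bourgain--Brezis theorem, divergence equation, Hodge system, $K$-closedness, Triebel--Lizorkin space, truncation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $1\le l\le n-1$, $s\in(0,\infty)$ and $p,q\in(1,\infty)$. Suppose that the equation $dX=w$ for an $l$-form $X$ on $\mathbb R^n$ has one solution in $L^\infty$ and another in the Triebel--Lizorkin space $\dot F^s_{p,q}$. We prove that a single solution satisfying both bounds, up to a uniform constant, always exists if and only if $sp>n-l$. The same condition characterizes the $K$-closedness of the closed $(n-l)$-forms in $(L^1,\dot F^{-s}_{p',q'})$. In particular, gradient fields are $K$-closed in $(L^1,\dot H^{-n/2})$, which answers a question arising in the work of Curc\u a. As applications, we extend the Bourgain--Brezis theorem on the divergence equation from $\dot W^{1,n}$ to $\dot W^{1,p}$ for every $p\in(1,\infty)$, and we obtain bounded divergence-free truncations of divergence-free Sobolev fields.}
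\end{minipage}
\end{center}

\section{Introduction}

This article determines when an underdetermined Hodge system can be solved with optimal bounds in $L^\infty$ and in a Sobolev space at the same time. The model is the equation $\dv X=w$ on $\rn$, $n\ge2$. If $w\in L^p$ with $p\in(1,\infty)$, then $\nabla\Delta^{-1}w$ is a solution in $\dot W^{1,p}$. By the Hahn--Banach theorem, a bounded solution exists precisely when
\begin{equation}\label{star}
\|w\|_*:=\sup\left\{|\langle w,u\rangle|:\ u\in C_c^\infty(\rn),\ \|\nabla u\|_1\le1\right\}
\end{equation}
is finite. In general these two solutions are different. For $p=n$, where $\|w\|_*\ls\|w\|_n$ by the Sobolev inequality, Bourgain and Brezis \cite{bb03} discovered that there is one solution with $\|X\|_\infty+\|\nabla X\|_n\ls\|w\|_n$. In \cite{bb07} they proved the same for the system $dX=w$, where $X$ is an $l$-form and $1\le l\le n-1$. Their results were carried over to other spaces $\dot F^s_{p,q}$ on the critical line $sp=n$ by Bousquet et al.\ \cite{bmr,brwy}.

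In these theorems the Sobolev space only just fails to embed into $L^\infty$, and the Sobolev norm of the datum controls both norms of the solution. Two questions remain. Can $\|X\|_\infty$ be controlled by the least norm of a bounded solution, which may be far smaller? And does anything survive when $sp<n$?

Both questions belong to interpolation theory. By the duality principle of Pisier \cite{p92}, they ask whether the closed forms are $K$-closed in a couple consisting of $L^1$ and a space of negative smoothness. For gradient fields in couples of Lebesgue spaces, $K$-closedness goes back to DeVore and Scherer \cite{ds}. Bourgain \cite{b92} gave a proof that applies to the range of any Calder\'on--Zygmund projection; see \cite{kk} for further developments. That argument integrates the second component over an exceptional set, so it does not apply when this component is only a distribution. Recently, in a study of Bourgain--Brezis type results for the spaces $(L^\infty,H^{n/2})_{\theta,q}$, Curc\u a \cite[Section 3.1]{cu} was led to the question whether gradient fields are $K$-closed in $(L^1,H^{-n/2})$.

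We answer these questions for all $s\in(0,\infty)$ and $p,q\in(1,\infty)$. Every bounded $l$-form $X_0$ with $dX_0\in\dot F^{s-1}_{p,q}$ can be replaced by a form $X$ such that
$$dX=dX_0,\qquad \|X\|_\infty\ls\|X_0\|_\infty,\qquad \|X\|_{\dot F^s_{p,q}}\ls\|dX_0\|_{\dot F^{s-1}_{p,q}}$$
\emph{if and only if} $sp>n-l$. Thus the line $sp=n$ is not the threshold for this problem. In $\dot W^{1,p}$, the answer is positive for the divergence whenever $p>1$, while for the curl in $\mathbb R^3$ it is positive exactly when $p>2$.

We now describe the contents of the sections and the origin of the tools.

Section \ref{s2} fixes the function spaces and records a dyadic inequality of Wolff type, in the spirit of \cite{hw,cov}.

In Section \ref{s3}, we estimate the local averages of a closed form $h=f+g$, with $f\in L^1$ and $g\in\dot F^{-s}_{p',q'}$, after truncating them at a height that depends on the scale (Theorem \ref{t-max}). For gradients and $g=0$, this is a variant of the weak-type wavelet estimates for $BV$ of Cohen et al.\ \cite{cddd}. What we need is stability under the perturbation $g$. We use an idea of Ayoush et al.\ \cite{asw} and Stolyarov \cite{st}: between consecutive scales, either there is cancellation, whose total amount is at most $\|f\|_1$, or $f$ has an almost constant direction, and then the differential constraint prevents concentration. We combine this with a bounded energy adapted to the truncation.

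In Section \ref{s4}, we prove the $K$-closedness (Theorem \ref{t-k}). We cut a reproducing formula along the level sets of the local averages and use its telescoping structure. This device is due to Calder\'on \cite{c77}; see also \cite[Section 4]{yyyz} for its use in spaces of weak type.

Section \ref{s5} contains the characterization stated above (Theorem \ref{t-main}). Sufficiency follows by duality. Necessity follows from an example that combines lacunary oscillations with a Cantor family of $l$-planes.

Section \ref{s6} gives the applications to the divergence equation and to truncation.

Throughout, $n\ge2$, all forms are real, and $\|\cdot\|_r$ is the norm of $L^r$. We write $A\ls B$ if $A\le CB$ with a constant independent of the functions involved, and $A\sim B$ if also $B\ls A$. The indicator of a set $E$ is $\one_E$, $p'$ is the conjugate exponent of $p$, and $\cm$ is the Hardy--Littlewood maximal operator. The Fourier transform is taken with the kernel $e^{-\sqrt{-1}\,x\cdot\xi}$.

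\section{Preliminaries}\label{s2}

We fix $l\in\{1,\dots,n-1\}$, $s\in(0,\infty)$ and $p,q\in(1,\infty)$, and put
$$m:=n-l,\qquad \sigma:=sp.$$
We shall often use the identities
\begin{equation}\label{exp}
\sigma(p'-1)=sp',\qquad (\sigma-s)p'=\sigma.
\end{equation}

\subsection{Differential forms and Triebel--Lizorkin spaces}

Convolutions act on forms coefficientwise. A form $h$ is \emph{closed} if $dh=0$ in the sense of distributions. Recall that $dd^*+d^*d=-\Delta$.

Let $\{P_j\}_{j\in\zz}$ be Littlewood--Paley operators whose symbols are dyadic dilates of one smooth real radial function, are supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and add up to $1$ away from the origin. Let $\widetilde P_j:=P_{j-1}+P_j+P_{j+1}$. For $a\in\mathbb R$ and a tempered form $u$, set
$$\|u\|_{\dot F^a_{p,q}}:=\left\|\{2^{ja}P_ju\}_{j}\right\|_{L^p(\ell^q)}.$$
We regard this as a seminorm and do not take quotients by polynomials. We denote by $Y$ the space of tempered $m$-forms $g$ such that $g=\sum_jP_jg$ in $\mathcal S'$ and
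$$\|g\|_Y:=\|g\|_{\dot F^{-s}_{p',q'}}<\infty.$$
We use freely the Fefferman--Stein inequality \cite{fs}, which says that $\cm$ is bounded on $L^a(\ell^b)$ for $a,b\in(1,\infty)$.

\begin{defn}
The closed $m$-forms are \emph{$K$-closed in $(L^1,Y)$} if there is a constant $C$ with the following property. Whenever $h=f+g$ is a closed $m$-form with $f\in L^1$ and $g\in Y$, there are closed forms $h_1\in L^1$ and $h_2\in Y$ such that
$$h=h_1+h_2,\qquad \|h_1\|_1\le C\|f\|_1,\qquad \|h_2\|_Y\le C\|g\|_Y.$$
\end{defn}

Fix an integer $N$ with $2N>s$. Let $K\ge8$ be an integer, to be chosen later, and put
$$t_k:=K^{-k},\qquad \varphi_{(k)}:=t_k^{-n}\varphi(\cdot/t_k),\qquad k\in\zz.$$
The local maximal functions of a form $u$ are
$$u_k^*(x):=\sup\left\{|u*\varphi_{(k)}(x)|:\ \varphi\in C_c^\infty(B(0,4)),\ \|\varphi\|_{C^{2N}}\le1\right\}.$$

\begin{lem}\label{l-tl}
{\rm (i)} If $g\in Y$, then $\|\{t_k^sg_k^*\}_k\|_{L^{p'}(\ell^{q'})}\ls\|g\|_Y$.

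{\rm (ii)} Let $A$ be a homogeneous differential operator of order $2N$ on $m$-forms, with constant coefficients. If finitely many smooth forms $u_k$ satisfy $|\partial^\gamma u_k|\le t_k^{2N-|\gamma|}w_k$ for $|\gamma|\le2N$, with $w_k\in L^{p'}$, then
$$\Big\|\sum_kAu_k\Big\|_Y\ls\left\|\{t_k^sw_k\}_k\right\|_{L^{p'}(\ell^{q'})}.$$
\end{lem}

\begin{proof}
We have $|P_jg*\varphi_{(k)}|\ls\cm(P_jg)$. Writing $P_jg*\varphi_{(k)}=(\Delta^{-N}P_jg)*\Delta^N\varphi_{(k)}$, we also obtain the bound $(2^jt_k)^{-2N}\cm\cm(P_jg)$. Hence
$$t_k^sg_k^*\ls\sum_j\min\left\{(2^jt_k)^s,(2^jt_k)^{s-2N}\right\}\cm\cm(2^{-js}P_jg).$$
For (ii), we let $A$ act either on $u_k$ or on the kernel of $P_j$, and get
$$2^{-js}|P_jAu_k|\ls\min\left\{(2^jt_k)^{-s},(2^jt_k)^{2N-s}\right\}\cm(t_k^sw_k).$$
Both matrices have bounded row and column sums, so the Fefferman--Stein inequality gives the two claims.
\end{proof}

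\subsection{An inequality of Wolff type}

Let $\cd_k$ be the standard grid of half-open cubes of side length $t_k/(8n)$, and let $\cd:=\bigcup_k\cd_k$. Any two cubes of $\cd$ are nested or disjoint, and the cubes of $\cd_k$ have diameter less than $t_k/8$.

\begin{lem}\label{l-wolff}
Let $\{v_Q\}_{Q\in\cd}$ be non-negative numbers such that
\begin{equation}\label{pack}
\sum_{R\in\cd,\,R\subset Q}v_R|R|\ls v_Q|Q|\qquad\text{for all }Q\in\cd.
\end{equation}
Then, uniformly over all families $\ca\subset\cd$,
$$\Big\|\sum_{Q\in\ca}v_Q\one_Q\Big\|_{p'}^{p'}\ls\sum_{Q\in\ca}v_Q^{p'}|Q|\ls\Big\|\sup_{Q\in\ca}v_Q\one_Q\Big\|_{p'}^{p'}.$$
\end{lem}

\begin{proof}
We may assume that $\ca$ is finite. Let $\psi\ge0$ with $\|\psi\|_p=1$. For $i\in\zz$, let $\mathcal P_i$ consist of the maximal cubes among those $Q\in\ca$ on which the average of $\psi$ lies in $(2^i,2^{i+1}]$. By \eqref{pack} and the H\"older inequality,
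$$\sum_{Q\in\ca}v_Q\int_Q\psi\ls\sum_i2^i\sum_{Q\in\mathcal P_i}v_Q|Q|
\le\Big(\sum_{Q\in\ca}v_Q^{p'}|Q|\Big)^{1/p'}\Big(\sum_i2^{ip}\sum_{Q\in\mathcal P_i}|Q|\Big)^{1/p}.$$
The last factor is $\ls\|\cm\psi\|_p\ls1$. This proves the first inequality.

Next, let $\ca_i:=\{Q\in\ca:\ 2^i<v_Q\le2^{i+1}\}$. Applying \eqref{pack} to the maximal cubes of $\ca_i$, we find
$$\sum_{Q\in\ca_i}|Q|\ls\Big|\Big\{\sup_{Q\in\ca}v_Q\one_Q>2^i\Big\}\Big|.$$
Multiplying by $2^{ip'}$ and summing over $i$ gives the second inequality.
\end{proof}

\section{Maximal function estimates for closed forms}\label{s3}

In this section, $h=f+g$ is a closed $m$-form with $f\in L^1$ and $g\in Y$, and
$$\cn:=\|f\|_1+\|g\|_Y^{p'}.$$
Our goal is the following estimate.

\begin{thm}\label{t-max}
Let $\sigma>m$. If $K$ is large enough, depending only on $n$, $p$ and $s$, then
$$\left\|\left\{t_k^s\min\{h_k^*,t_k^{-\sigma}\}\right\}_k\right\|_{L^{p'}(\ell^{q'})}^{p'}\ls\cn.$$
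\end{thm}

The proof rests on three lemmas. In them, the constants $c$ and $C$ are independent of $K$, whereas $C_K$ and the implicit constants in $\ls$ may depend on $K$.

Fix an even non-negative $\rho\in C_c^\infty(B(0,1))$ with integral $1$ that is bounded below by a positive constant on $B(0,3/4)$. For $j\ge1$, let
$$\rho_{k,j}:=\rho_{(k)}*\rho_{(k+1)}*\dots*\rho_{(k+j-1)}.$$
Since $\sum_{i>k}t_i\le t_k/4$, we have
\begin{equation}\label{low}
\rho_{k,j}\ge c\,t_k^{-n}\quad\text{on }B(0,t_k/2).
\end{equation}
Let $\omega_k$ be the density of $\sum_{i\ge k}t_i\zeta_i$, where the $\zeta_i$ are independent random vectors with density $\rho$. Then $\omega_k=(\omega_0)_{(k)}$ is smooth and supported in $B(0,2t_k)$, and $\omega_k=\rho_{k,j}*\omega_{k+j}$. Define
$$F_k:=\omega_k*f,\qquad D_{k,j}:=\rho_{k,j}*|F_{k+j}|-|F_k|,\qquad D_k:=\sum_{j\ge1}j^{-3}D_{k,j}.$$
Because $F_k=\rho_{k,j}*F_{k+j}$, we have $D_{k,j}\ge0$. Finally, put $B_k:=|F_k|+D_k$ and, for $Q\in\cd_k$,
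$$a_Q:=\inf_QB_k,\qquad v_Q:=t_k^sa_Q.$$

\begin{lem}\label{l-basic}
{\rm (i)} $\sum_k\|D_k\|_1\le2\|f\|_1$.

{\rm (ii)} The numbers $v_Q$ satisfy \eqref{pack}.

{\rm (iii)} $f_k^*(x)\ls\sum a_Q$, the sum being taken over the cubes $Q\in\cd_k$ that meet $B(x,5t_k)$.
\end{lem}

\begin{proof}
We have $\|D_{k,j}\|_1=\|F_{k+j}\|_1-\|F_k\|_1$ and $\|F_k\|_1\le\|f\|_1$. Thus $\sum_k\|D_{k,j}\|_1\le j\|f\|_1$, which gives (i).

Next, $\rho_{k,j}*|F_{k+j}|\le j^3B_k$ and
$$\rho_{k,j}*D_{k+j,i}=D_{k,j+i}-D_{k,j}\le D_{k,j+i}.$$
Since $j+i\le(j+1)i$, it follows that $\rho_{k,j}*B_{k+j}\le2(j+1)^3B_k$. By \eqref{low},
\begin{equation}\label{mass}
\int_QB_{k+j}\le Cj^3a_Q|Q|,\qquad Q\in\cd_k,\ j\ge1.
\end{equation}
Multiplying by $t_{k+j}^s$ and summing over $j$, we obtain (ii).

To prove (iii), let $\psi:=\varphi_{(k)}(x-\cdot)$ with $\varphi$ as in the definition of $f_k^*$. Since $F_i\to f$ in $L^1$ as $i\to\infty$,
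$$\int f\psi=\int F_{k+1}\psi+\sum_{j\ge1}\int F_{k+j+1}\left[\psi-\rho_{(k+j)}*\psi\right].$$
The function in brackets is supported in $B(x,5t_k)$ and bounded by $CK^{-j}t_k^{-n}$. Now (iii) follows from \eqref{mass}.
\end{proof}

The next lemma is the only place in this section where $dh=0$ is used. It improves the trivial growth factor $K^n$ to $K^m$.

\begin{lem}\label{l-decay}
For $Q\in\cd_k$, let $u_Q:=\sup_Q|F_{k+1}|$. Then $u_Q\le C_Ka_Q$ and, for every $x\in Q$,
\begin{equation}\label{decay}
u_Q\le CK^m|F_k(x)|+C_KD_k(x)+C_K\inf_Qg_k^*.
\end{equation}
\end{lem}

\begin{proof}
By scaling, we may take $k=0$. Fix $x,y\in Q$, and choose a unit $m$-covector $e$ with $F_0(x)=|F_0(x)|e$. Put
$$w:=|F_2|,\qquad Z:=F_2-we,\qquad D:=D_{0,2}(x),\qquad M:=\rho_{0,2}*w(x).$$
Then $M=|F_0(x)|+D$ and $D\le8D_0(x)$. Moreover,
$$|Z|^2=2w\left(w-\langle F_2,e\rangle\right),\qquad \rho_{0,2}*\left(w-\langle F_2,e\rangle\right)(x)=D.$$
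The Cauchy--Schwarz inequality and \eqref{low} therefore give
\begin{equation}\label{flat}
\int_{B(x,1/2)}w\le CM,\qquad \int_{B(x,1/2)}|Z|\le C\sqrt{MD}.
\end{equation}
Let $W:=\rho_{(1)}*w$. Then $|F_1(y)|\le W(y)\le CK^nM\le C_KB_0(x)$, which proves the first claim.

We have $F_1=We+\rho_{(1)}*Z$ and, since $h$ is closed, $dF_1=-d(\omega_1*g)$. Thus
$$dW\wedge e=-d(\omega_1*g)-d(\rho_{(1)}*Z).$$
From this and \eqref{flat}, we obtain
\begin{equation}\label{wedge}
|dW\wedge e|\le C_K\Big(\inf_Qg_0^*+\sqrt{MD}\Big)\quad\text{on }B(x,1/4).
\end{equation}

The quadratic form $\xi\mapsto|\xi\wedge e|^2$ on $\rn$ has trace $n-m=l$, and its eigenvalues lie in $[0,1]$. Hence its $l$ largest eigenvalues are at least $1/(m+1)$. Let $T$ be the $l$-dimensional space spanned by the corresponding eigenvectors. Then \eqref{wedge} bounds the derivatives of $W$ in all unit directions of $T$.

The integral of $\rho_{(1)}$ over any $l$-plane is at most $CK^{n-l}=CK^m$. By \eqref{flat}, the average of $W$ over the disc $y+(T\cap B(0,1/8))$ is therefore at most $CK^mM$. This disc lies in $B(x,1/4)$, so
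$$|F_1(y)|\le W(y)\le CK^mM+C_K\Big(\inf_Qg_0^*+\sqrt{MD}\Big).$$
Since $C_K\sqrt{MD}\le M+C_K^2D$, this yields \eqref{decay} after enlarging $C_K$.
\end{proof}

For $\tau\ge0$, define
$$\Psi(\tau):=\min\{\tau^{p'},\tau^{1/2}\},\qquad
\Phi(\tau):=\begin{cases}\tau^{p'-1},&\tau\le1,\\ 2-\tau^{-1/2},&\tau\ge1.\end{cases}$$
Both functions are continuous and strictly increasing, $0\le\Phi\le2$, and $\Psi(\tau)\le\tau$. Also, $\Psi(b\tau)\le b^{p'}\Psi(\tau)$ for $b\ge1$, and $\Psi(b\tau)\le b^{1/2}\Psi(\tau)$ for $b\le1$.

\begin{lem}\label{l-energy}
If $\sigma>m$ and $K$ is large enough, then
$$\sum_{k\in\zz}t_k^{-\sigma}\sum_{Q\in\cd_k}\Psi(t_k^\sigma a_Q)|Q|\ls\cn.$$
\end{lem}

\begin{proof}
{\bf Step 1.} We first check that, for all $\tau,u\ge0$,
\begin{equation}\label{elem}
\tau[\Phi(u)-\Phi(\tau)]\le-c\Psi(\tau)+C\Psi(u).
\end{equation}
We have $\tau[\Phi(\tau)-\Phi(\tau/2)]\ge c\Psi(\tau)$, by direct computation for $\tau\le1$ and $\tau\ge2$, and by compactness in between. This settles the case $u\le\tau/2$. If $u>\tau/2$, then $\Psi(\tau)\le2^{p'}\Psi(u)$. In this case the left side of \eqref{elem} is at most $2u^{p'}$ when $u\le1$, and at most $\tau[2-\Phi(\tau)]\le3u^{1/2}$ when $u>1$. Thus \eqref{elem} holds.

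{\bf Step 2.} Put $\tau_k:=t_k^\sigma|F_k|$, $U_k(x):=\sup_{B(x,t_k)}\tau_{k+1}$, and
$$E_k:=\int|F_k|\Phi(\tau_k),\qquad I_k:=t_k^{-\sigma}\int\Psi(\tau_k).$$
Note that $0\le E_k\le2\|f\|_1$ and $I_k\le\|f\|_1<\infty$. Since $\rho_{(k)}$ has integral $1$,
$$E_{k+1}=\int\rho_{(k)}*\left[|F_{k+1}|\Phi(\tau_{k+1})\right]\le\int\left(|F_k|+D_{k,1}\right)\Phi(U_k).$$
Together with \eqref{elem}, this gives
\begin{equation}\label{step}
E_{k+1}-E_k\le2\|D_k\|_1-cI_k+Ct_k^{-\sigma}\int\Psi(U_k).
\end{equation}

{\bf Step 3.} With $C_K$ as in \eqref{decay}, let $\ce$ be the family of all cubes $Q\in\cd_k$, $k\in\zz$, such that $a_Q\le C_K\inf_Qg_k^*$. By Lemmas \ref{l-basic}(ii), \ref{l-wolff} and \ref{l-tl}(i),
\begin{equation}\label{exc}
\sum_{Q\in\ce}v_Q^{p'}|Q|\ls\Big\|\sup_kt_k^sg_k^*\Big\|_{p'}^{p'}\ls\|g\|_Y^{p'}.
\end{equation}
If $Q\in\cd_k\setminus\ce$, the last term of \eqref{decay} is at most $a_Q\le|F_k(x)|+D_k(x)$. If $Q\in\ce$, we use $u_Q\le C_Ka_Q$ instead. In both cases, for all $x\in Q$ and with a new constant $C_K$,
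$$t_{k+1}^\sigma u_Q\le\delta\tau_k(x)+C_Kt_k^\sigma D_k(x)+C_Kt_k^\sigma a_Q\one_{\ce}(Q),\qquad \delta:=CK^{m-\sigma}.$$
Since $\sigma>m$, we may assume that $\delta\le1$. The $t_k$-neighborhood of a cube $Q\in\cd_k$ has measure at most $C|Q|$. Using the properties of $\Psi$ and \eqref{exp}, we find
\begin{align*}
t_k^{-\sigma}\int\Psi(U_k)&\le Ct_k^{-\sigma}\sum_{Q\in\cd_k}\Psi(t_{k+1}^\sigma u_Q)|Q|\\
&\le C\delta^{1/2}I_k+C_K\|D_k\|_1+C_K\sum_{Q\in\ce\cap\cd_k}v_Q^{p'}|Q|.
\end{align*}
We now fix $K$ so large that, in \eqref{step}, the term containing $\delta^{1/2}I_k$ is absorbed by $-cI_k/2$. Then
$$\frac c2I_k\le E_k-E_{k+1}+C_K\|D_k\|_1+C_K\sum_{Q\in\ce\cap\cd_k}v_Q^{p'}|Q|.$$
Summing over $k$ and using Lemma \ref{l-basic}(i) and \eqref{exc}, we get $\sum_kI_k\ls\cn$.

Finally, $\Psi(t_k^\sigma a_Q)\ls\Psi(\tau_k(x))+t_k^\sigma D_k(x)$ for $x\in Q\in\cd_k$. Integration over $Q$ and summation complete the proof.
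\end{proof}

\begin{proof}[Proof of Theorem \ref{t-max}]
Call a cube $Q\in\cd_k$ \emph{light} if $t_k^\sigma a_Q\le1$, and \emph{heavy} otherwise. Write $t_Q:=t_k$. By Lemma \ref{l-energy} and \eqref{exp},
$$\sum_{Q\ {\rm light}}v_Q^{p'}|Q|+\sum_{Q\ {\rm heavy}}t_Q^{-\sigma}|Q|\ls\cn.$$
Lemma \ref{l-wolff} gives $\|\sum_{Q\ {\rm light}}v_Q\one_Q\|_{p'}^{p'}\ls\cn$. A sum of distinct terms of a geometric sequence is comparable to their supremum. Hence, by \eqref{exp},
$$\Big(\sum_{Q\ {\rm heavy}}t_Q^{s-\sigma}\one_Q\Big)^{p'}\ls\sum_{Q\ {\rm heavy}}t_Q^{-\sigma}\one_Q.$$
Thus the functions $G_k:=\sum_{Q\in\cd_k}\min\{a_Q,t_k^{-\sigma}\}\one_Q$ satisfy $\|\sum_kt_k^sG_k\|_{p'}^{p'}\ls\cn$. By Lemma \ref{l-basic}(iii),
$$\min\{h_k^*,t_k^{-\sigma}\}\le\min\{f_k^*,t_k^{-\sigma}\}+g_k^*\ls\cm(G_k)+g_k^*.$$
The Fefferman--Stein inequality and Lemma \ref{l-tl}(i) now give the theorem.
\end{proof}

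\section{$K$-closedness of closed forms}\label{s4}

We now convert Theorem \ref{t-max} into a decomposition that respects the constraint.

\begin{thm}\label{t-k}
If $sp>m$, then the closed $m$-forms are $K$-closed in $(L^1,Y)$.
\end{thm}

\begin{rem}
Take $m=1$, $p=q=2$ and $s=n/2$. Then Theorem \ref{t-k} says that gradient fields are $K$-closed in $(L^1,\dot H^{-n/2})$ for every $n\ge2$.
\end{rem}

Let $K$ be as in Theorem \ref{t-max}. We need a reproducing formula with compactly supported kernels.

\begin{lem}\label{l-cal}
There are $\eta,\Theta\in C_c^\infty(B(0,1))$ with $\int\eta=1$ and $(-\Delta)^N\Theta=\eta_{(1)}-\eta$.
\end{lem}

\begin{proof}
Let $E$ be a fundamental solution of $(-\Delta)^N$, multiplied by a function in $C_c^\infty(B(0,1))$ that equals $1$ near the origin. Then $\eta:=\delta_0-(-\Delta)^NE$ is smooth and has integral $1$. The function $\Theta:=E-K^{-2N}E_{(1)}$ satisfies the stated equation, and it is smooth by elliptic regularity.
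\end{proof}

\begin{proof}[Proof of Theorem \ref{t-k}]
Let $h=f+g$ be closed. We may assume that $f\ne0$ and $g\neq0$. After multiplying by a constant, we may also assume that $\|f\|_1=\|g\|_Y^{p'}$. It then suffices to find a decomposition into closed forms with $\|h_1\|_1+\|h_2\|_Y^{p'}\ls\cn$.

{\bf Step 1: the decomposition.} Let
$$w_k:=\min\{h_k^*,t_k^{-\sigma}\},\qquad \Omega_k:=\{h_k^*>t_k^{-\sigma}\},\qquad \theta_k:=\rho_{(k)}*\one_{\Omega_k}.$$
By \eqref{exp}, $\sum_kt_k^{-\sigma}\one_{\Omega_k}\ls\sup_kt_k^{-\sigma}\one_{\Omega_k}\le(\sup_kt_k^sw_k)^{p'}$. Theorem \ref{t-max} therefore gives
\begin{equation}\label{level}
\sum_kt_k^{-\sigma}|\Omega_k|\ls\cn.
\end{equation}
Note also that $0\le\theta_k\le1$ and $\|\partial^\gamma\theta_k\|_1\ls t_k^{-|\gamma|}|\Omega_k|$.

Put
$$H_k:=h*\eta_{(k)},\qquad T_k:=t_k^{2N}h*\Theta_{(k)},\qquad A:=(dd^*)^N.$$
Since $T_k$ is closed, $AT_k=(-\Delta)^NT_k=H_{k+1}-H_k$. Every point of $\supp(1-\theta_k)$ is within distance $2t_k$ of a point outside $\Omega_k$. By the definition of $h_k^*$, it follows that
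\begin{equation}\label{good}
|H_k|+|H_{k+1}|+\sum_{|\gamma|\le2N}t_k^{|\gamma|-2N}|\partial^\gamma T_k|\ls w_k\quad\text{on }\supp(1-\theta_k).
\end{equation}
For $M\ge1$, define
$$h_1^M:=\sum_{|k|\le M}A(\theta_kT_k),\qquad h_2^M:=\sum_{|k|\le M}A\big((1-\theta_k)T_k\big).$$
Both forms are closed, because $dA=0$. Their sum is $H_{M+1}-H_{-M}$. By Young's inequality and Lemma \ref{l-tl}(i),
$$\|H_k\|_{p'}\ls t_k^{-n/p}\|f\|_1+t_k^{-s}\|g\|_Y\to0\quad\text{as }k\to-\infty.$$
Hence $h_1^M+h_2^M\to h$ in $\mathcal S'$.

{\bf Step 2: the integrable part.} Write $A(\theta_kT_k)=\theta_k(H_{k+1}-H_k)+R_k$. The form $R_k$ is a linear combination of products of $\partial^\beta\theta_k$ with coefficients of $\partial^\gamma T_k$, where $|\beta|\ge1$ and $|\beta|+|\gamma|=2N$. By \eqref{good}, $\|R_k\|_1\ls t_k^{-\sigma}|\Omega_k|$. Summation by parts gives
\begin{equation}\label{abel}
h_1^M=\sum_{k=-M}^MR_k+\sum_{k=-M+1}^M(\theta_{k-1}-\theta_k)H_k+\theta_MH_{M+1}-\theta_{-M}H_{-M}.
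\end{equation}
Wherever $\theta_{k-1}\ne\theta_k$, one of them is less than $1$, and so $|H_k|\ls t_k^{-\sigma}$ by \eqref{good}. Thus
$$\|(\theta_{k-1}-\theta_k)H_k\|_1\ls t_k^{-\sigma}\left(|\Omega_{k-1}|+|\Omega_k|\right).$$
By \eqref{level}, the two sums in \eqref{abel} converge absolutely in $L^1$, and their limits have norm $\ls\cn$.

The last term of \eqref{abel} tends to $0$ in $L^{p'}$. For the remaining term, we use $\|\theta_M\|_p\le|\Omega_M|^{1/p}$ to get
$$\|\theta_MH_{M+1}\|_1\ls\|f*\eta_{(M+1)}-f\|_1+\|\theta_Mf\|_1+\left(t_M^{-\sigma}|\Omega_M|\right)^{1/p}\|g\|_Y.$$
The right side tends to $0$ by \eqref{level}, which also shows that $\|\theta_M\|_1\to0$. Therefore $h_1^M$ converges in $\mathcal S'$ to a closed form $h_1\in L^1$ with $\|h_1\|_1\ls\cn$.

{\bf Step 3: the remaining part.} By \eqref{good}, Lemma \ref{l-tl}(ii) and Theorem \ref{t-max}, we have $\|h_2^M\|_Y^{p'}\ls\cn$ uniformly in $M$. Moreover, $h_2^M\to h_2:=h-h_1$ in $\mathcal S'$. Thus $P_jh_2^M\to P_jh_2$ pointwise, and Fatou's lemma gives $\|h_2\|_{\dot F^{-s}_{p',q'}}^{p'}\ls\cn$. Since $h_2\in L^1+Y$, we also have $h_2=\sum_jP_jh_2$ in $\mathcal S'$. Hence $h_2\in Y$, and the theorem is proved.
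\end{proof}

\begin{rem}
The argument is local, and it also applies on $\mathbb T^n$ with $Y=F^{-s}_{p',q'}(\mathbb T^n)$. One keeps only the scales $k\ge0$ and integrates over a period cube. Two additional terms appear. The first is the boundary term $\theta_0H_0$ in \eqref{abel}, whose $L^1$ norm is $\ls\|f\|_1+|\Omega_0|^{1/p}\|g\|_Y\ls\cn$. The second is $H_0$ itself. It splits as $\Pi(f*\eta)+\Pi(g*\eta)$, where $\Pi$ is the orthogonal projection onto closed forms, and the smoothing operator $u\mapsto\Pi(u*\eta)$ is bounded on both $L^1(\mathbb T^n)$ and $Y$.
\end{rem}

\section{Bounded Sobolev solutions of Hodge systems}\label{s5}

We come to the characterization announced in the introduction.

\begin{thm}\label{t-main}
Let $1\le l\le n-1$, $s\in(0,\infty)$ and $p,q\in(1,\infty)$. The following statements are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $sp>n-l$.
\item[{\rm (ii)}] The closed $(n-l)$-forms are $K$-closed in $(L^1,\dot F^{-s}_{p',q'})$.
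\item[{\rm (iii)}] There is a constant $C$ such that, for every $l$-form $X_0\in L^\infty$ with $\|dX_0\|_{\dot F^{s-1}_{p,q}}<\infty$, some $l$-form $X$ satisfies
$$dX=dX_0,\qquad \|X\|_\infty\le C\|X_0\|_\infty,\qquad \|X\|_{\dot F^s_{p,q}}\le C\|dX_0\|_{\dot F^{s-1}_{p,q}}.$$
\end{enumerate}
\end{thm}

\begin{rem}
By the method of \cite{b92}, closed forms are $K$-closed in $(L^1,L^{p'})$. So, for $q=2$, the $K$-closedness holds at $s=0$, fails for $0<s\le(n-l)/p$, and holds again for all larger $s$.
\end{rem}

Theorem \ref{t-k} is the implication (i) $\Rightarrow$ (ii). The next two subsections prove the other implications.

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{t-main}, {\rm (ii)} $\Rightarrow$ {\rm (iii)}]
Put $a:=\|X_0\|_\infty$ and $b:=\|dX_0\|_{\dot F^{s-1}_{p,q}}$. We claim that
\begin{equation}\label{pair}
\left|\int h\wedge X_0\right|\ls b\|h\|_Y\quad\text{for every closed }h\in L^1\cap Y.
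\end{equation}
Indeed, $\xi\wedge\widehat h(\xi)=0$, and by continuity $\xi\wedge\widehat h(0)=0$ for all $\xi$. As $m<n$, this forces $\widehat h(0)=0$. Consequently $\sum_{|j|\le M}P_jh\to h$ in $L^1$. Let $u_j:=d^*(-\Delta)^{-1}P_jh$. Then $du_j=P_jh$ and $|u_j|\ls2^{-j}\cm(P_jh)$. Integration by parts gives
$$\left|\int h\wedge X_0\right|\le\sum_j\left|\int du_j\wedge\widetilde P_jX_0\right|
\ls\int\sum_j\cm(2^{-js}P_jh)\,2^{j(s-1)}|\widetilde P_jdX_0|.$$
The H\"older and Fefferman--Stein inequalities now yield \eqref{pair}.

On the space of integrable $m$-forms, consider the seminorm
$$\mathfrak n(h):=\inf\left\{a\|f\|_1+b\|g\|_Y:\ h=f+g,\ f\in L^1,\ g\in Y\right\}.$$
Let $h\in L^1$ be closed and $h=f+g$. Take $h_1$ and $h_2$ from (ii). Then $h_2=h-h_1\in L^1\cap Y$, so \eqref{pair} applies to $h_2$, and we obtain $|\int h\wedge X_0|\ls\mathfrak n(h)$.

By the Hahn--Banach theorem, there is an $l$-form $X\in L^\infty$ such that $|\int h\wedge X|\ls\mathfrak n(h)$ for all $h\in L^1$, and $\int h\wedge X=\int h\wedge X_0$ for all closed $h\in L^1$. In particular, $\|X\|_\infty\ls a$. Testing with $h=du$, $u\in C_c^\infty$, shows that $dX=dX_0$.

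Finally, let $g:=\sum_{|j|\le M}2^{js}P_j\psi_j$ with $m$-forms $\psi_j\in C_c^\infty$. Then $g\in L^1\cap Y$ and
$$\Big|\sum_{|j|\le M}\int\psi_j\wedge2^{js}P_jX\Big|=\left|\int g\wedge X\right|\ls b\|g\|_Y\ls b\left\|\{\psi_j\}_j\right\|_{L^{p'}(\ell^{q'})}.$$
Hence $\|X\|_{\dot F^s_{p,q}}\ls b$.
\end{proof}

\subsection{A counterexample for $sp\le n-l$}

To estimate the norms in the example, we use the following case of Oru's interpolation inequality (see \cite{bm}).

\begin{lem}\label{l-oru}
{\rm (i)} If $\sup_j2^{-j\sigma}\|P_jg\|_\infty\ls1$, then $\|g\|_{\dot F^{-s}_{p',q'}}^{p'}\ls\sum_j\|P_jg\|_1$.

{\rm (ii)} If $\sup_j\|P_jX\|_\infty\ls1$, then $\|X\|_{\dot F^s_{p,q}}^p\ls\sum_j2^{j\sigma}\|P_jX\|_1$.
\end{lem}

\begin{proof}
For $S\ge0$, summing geometric series gives
$$\sum_j\min\{2^{-js}S,2^{j(\sigma-s)}\}\ls S^{1/p'},\qquad \sum_j\min\{2^{js},2^{-j(\sigma-s)}S\}\ls S^{1/p}.$$
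Apply the first bound with $S=\sum_j|P_jg(x)|$ and the second with $S=\sum_j2^{j\sigma}|P_jX(x)|$. Then use $\ell^1\subset\ell^q\cap\ell^{q'}$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}, {\rm (iii)} $\Rightarrow$ {\rm (i)}]
Suppose that $\sigma\le m$, and let $\beta:=m-\sigma\in[0,m)$. Write $x=(y,z)\in\mathbb R^m\times\mathbb R^l$, and let $dy$ and $dz$ be the volume forms of the two factors. In this proof, $K$ is a large power of $2$, depending only on $m$ and $\sigma$, and $t_k=K^{-k}$. Let $J\ge3$ be an integer and $L:=J^2$. No implicit constant below depends on $J$.

{\bf Step 1: a Cantor construction in $\mathbb R^m$.} Let $N_k:=2^{\lfloor\beta k\log_2K\rfloor}\sim t_k^{-\beta}$. Starting from $\mathcal C_0:=\{0\}$, we construct sets $\mathcal C_k$ of $N_k$ points that are $10t_k$-separated. To obtain $\mathcal C_{k+1}$, replace each $c\in\mathcal C_k$ by $N_{k+1}/N_k$ points of $B(c,t_k/2)$ that are $10t_{k+1}$-separated. This is possible for large $K$, since $N_{k+1}/N_k\le2K^\beta$ and $\beta<m$. We use only finitely many patterns, up to translation and dilation.

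Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Put
$$\chi_k(y):=\sum_{c\in\mathcal C_k}\chi\Big(\frac{y-c}{t_k}\Big),\qquad \mu_k:=\frac{\chi_k}{\int\chi_k},\qquad \nu_k:=t_k^{-\sigma}\sum_{c\in\mathcal C_k}\one_{B(c,2t_k)}.$$
Then $\int\chi_k\sim t_k^\sigma$, and $\chi_k=1$ near $\supp\chi_{k+1}$. In particular, the functions $\nabla\chi_k$ have disjoint supports. If $k<i$, then $\int\chi_i\mu_k\le2K^{-\sigma}\le1/2$ for large $K$. Hence
\begin{equation}\label{half}
\int\chi_i(\mu_L-\mu_k)\ge\frac12,\qquad k<i<L.
\end{equation}

We have $\|\nu_i\|_1\ls1$ and $\int_{B(y,t)}\nu_i\ls t^\beta$ for all $y$ and $t>0$. Indeed, the second bound is immediate for $t\le t_i$ and for $t\ge1$. If $t\sim t_k$ with $0\le k\le i$, then the ball meets boundedly many of the balls $B(c,2t_k)$, $c\in\mathcal C_k$, and each of these carries mass $\sim1/N_k$. Since the kernel of $P_j$ decays rapidly, it follows that
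\begin{equation}\label{frost}
|G(y,z)|\le\nu_i(y)(1+|z|)^{-n}\quad\Longrightarrow\quad \|P_jG\|_1+2^{-j\sigma}\|P_jG\|_\infty\ls1.
\end{equation}

The function $\mu_{i+1}-\mu_i$ has integral zero on each ball $B(c,2t_i)$, $c\in\mathcal C_i$. By the Poincar\'e lemma with compact supports, there are $(m-1)$-forms $V_i$ on $\mathbb R^m$ such that
$$dV_i=(\mu_{i+1}-\mu_i)\,dy,\qquad |\partial^\gamma V_i|\ls t_i^{1-|\gamma|}\nu_i.$$

{\bf Step 2: a closed form.} Fix a real Schwartz function $\alpha$ on $\mathbb R^l$ with $\int\alpha^2=1$ and $\supp\widehat\alpha\subset B(0,1/4)$. Let $r_k(z):=\alpha(z)\cos(K^kz_1)$ and
$$h:=d\Big(\sum_{1\le k\le i<L}r_kV_i\Big)=\sum_{k=1}^{L-1}r_k(\mu_L-\mu_k)\,dy+\sum_{1\le k\le i<L}dr_k\wedge V_i.$$
Put $f:=\mu_L\sum_{k=1}^{L-1}r_k\,dy$ and $g:=h-f$. By the orthogonality of the cosines on each period and the decay of $\alpha$,
\begin{equation}\label{fnorm}
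\|f\|_1\ls\sqrt L.
\end{equation}

Write $g=\sum_{1\le k\le i<L}g_{k,i}$, where $g_{k,i}:=dr_k\wedge V_i$ for $k<i$, and $g_{i,i}:=dr_i\wedge V_i-r_i\mu_i\,dy$. Then
$$|\partial^\gamma g_{k,i}|\ls K^{k-i}t_i^{-|\gamma|}\nu_i(y)(1+|z|)^{-n},$$
and $\widehat{g_{k,i}}$ vanishes on $B(0,K^k/2)$. Applying \eqref{frost} to $g_{k,i}$ and to its first derivatives, we get
$$\|P_jg_{k,i}\|_1+2^{-j\sigma}\|P_jg_{k,i}\|_\infty\ls K^{k-i}\min\{1,2^{-j}K^i\}\,\one_{\{K^k\le2^{j+2}\}}.$$
For fixed $j$, the sum of the right side over $k\le i$ is $\ls\min\{2^jK^{-i},2^{-j}K^i\}$, so its sum over $k$ and $i$ is $\ls1$. For fixed $i$, its sum over $j$ and $k$ is $\ls\sum_{k\le i}K^{k-i}(i-k+1)\ls1$. Lemma \ref{l-oru}(i) gives
\begin{equation}\label{gnorm}
\|g\|_Y\ls L^{1/p'}.
\end{equation}

{\bf Step 3: two solutions of one equation.} For $J<i<L$, consider the imaginary part of a Riesz product,
$$S_i(t):=\operatorname{Im}\prod_{k=i-J}^{i-1}\Big(1+\sqrt{-1}\,J^{-1/2}\cos(K^kt)\Big).$$
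It satisfies $|S_i|\le(1+1/J)^{J/2}\le2$. It has degree at most $K^i$, period $2\pi t_{i-J}$ and mean zero. Thus $\widetilde S_i(t):=\int_0^tS_i$ satisfies $|\widetilde S_i|\ls t_{i-J}$. The mean of $S_i(t)\cos(K^kt)$ equals $1/(2\sqrt J)$ if $i-J\le k<i$, and it vanishes otherwise.

Define the $l$-form
$$X_1:=\sum_{J<i<L}Z_i,\qquad Z_i:=\chi_i(y)S_i(z_1)\alpha(z)\,dz.$$
By Bernstein's inequality, $|\partial^\gamma Z_i|\ls t_i^{\sigma-|\gamma|}\nu_i(y)(1+|z|)^{-n}$. Applying \eqref{frost} to $Z_i$ and to its derivatives of order $m+1$, we get
$$2^{j\sigma}\|P_jZ_i\|_1+\|P_jZ_i\|_\infty\ls\min\{(2^jt_i)^\sigma,(2^jt_i)^{-1}\}.$$
By Lemma \ref{l-oru}(ii),
\begin{equation}\label{x1}
\|dX_1\|_{\dot F^{s-1}_{p,q}}\ls\|X_1\|_{\dot F^s_{p,q}}\ls L^{1/p}.
\end{equation}

Let $dz':=dz_2\wedge\dots\wedge dz_l$, with $dz':=1$ if $l=1$, and put
\begin{align*}
X_0&:=X_1-d\Big(\sum_{J<i<L}\chi_{i-J}\widetilde S_i\alpha\,dz'\Big)\\
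&=\sum_i(\chi_i-\chi_{i-J})S_i\alpha\,dz-\sum_i\chi_{i-J}\widetilde S_i\,\partial_{z_1}\alpha\,dz-\sum_i\widetilde S_i\alpha\,d\chi_{i-J}\wedge dz'.
\end{align*}
The sequence $\chi_k$ is non-increasing, so $\sum_i|\chi_i-\chi_{i-J}|\le J$. The second sum is bounded because $\sum_it_{i-J}\ls1$. The terms of the third sum are bounded and have disjoint supports. Therefore
\begin{equation}\label{x0}
dX_0=dX_1,\qquad \|X_0\|_\infty\ls J.
\end{equation}

{\bf Step 4: the contradiction.} We have $dr_k\wedge dz=0$. Also, since $\widehat{\alpha^2}$ is supported in $B(0,1/2)$, integrating a trigonometric polynomial in $z_1$ against $\alpha^2$ gives its mean. By \eqref{half},
$$\int h\wedge X_1=\frac1{2\sqrt J}\sum_{J<i<L}\ \sum_{k=i-J}^{i-1}\int\chi_i(\mu_L-\mu_k)\ge\frac{(L-J-1)\sqrt J}4.$$

Suppose that (iii) holds, and let $X$ be the form that it assigns to $X_0$. Since $h$ is the differential of a Schwartz form and $dX=dX_1$, we have $\int h\wedge X_1=\int h\wedge X$. The form $g$ is Schwartz and $\widehat g$ vanishes near the origin, so $\int g\wedge X=\sum_j\int P_jg\wedge\widetilde P_jX$. From \eqref{fnorm}--\eqref{x0}, we conclude that
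$$J^{5/2}\ls\int h\wedge X\ls\|f\|_1\|X\|_\infty+\|g\|_Y\|X\|_{\dot F^s_{p,q}}\ls J\sqrt L+L=2J^2.$$
This is false for large $J$. Theorem \ref{t-main} is proved.
\end{proof}

\section{The divergence equation and divergence-free truncation}\label{s6}

We now take $s=1$ and $q=2$. If $X$ is bounded, then $\nabla X=\sum_jP_j\nabla X$ in $\mathcal S'$, and the Littlewood--Paley theorem gives $\|X\|_{\dot F^1_{p,2}}\sim\|\nabla X\|_p$. Identifying vector fields with $(n-1)$-forms turns $d$ into the divergence, and condition (i) of Theorem \ref{t-main} into $p>1$.

\begin{thm}\label{t-div}
Let $p\in(1,\infty)$ and $w\in L^p(\rn)$. The equation $\dv X=w$ has a solution $X\in L^\infty$ with $\nabla X\in L^p$ if and only if the quantity $\|w\|_*$ in \eqref{star} is finite. In that case, $X$ can be chosen so that
$$\|X\|_\infty\le C\|w\|_*,\qquad \|\nabla X\|_p\le C\|w\|_p,$$
where $C$ depends only on $n$ and $p$.
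\end{thm}

\begin{proof}
Any bounded solution satisfies $\|w\|_*\le\|X\|_\infty$. Conversely, if $\|w\|_*<\infty$, then the Hahn--Banach theorem gives $X_0$ with $\dv X_0=w$ and $\|X_0\|_\infty\le\|w\|_*$. Now apply Theorem \ref{t-main} with $l=n-1$.
\end{proof}

\begin{rem}
The Sobolev inequality in Lorentz spaces, $\|u\|_{L^{n/(n-1),1}}\ls\|\nabla u\|_1$ (see \cite{al}), shows that $\|w\|_*\ls\|w\|_{L^{n,\infty}}$. Hence every $w\in L^p\cap L^{n,\infty}$ is the divergence of a field with
$$\|X\|_\infty\ls\|w\|_{L^{n,\infty}},\qquad \|\nabla X\|_p\ls\|w\|_p.$$
For $p=n$, this is the theorem of Bourgain and Brezis \cite{bb03} on $\rn$, with the $L^n$ norm replaced by the weak $L^n$ norm in the uniform bound.
\end{rem}

Our last application concerns truncation. Cutting off a divergence-free field at a given height destroys the constraint. In the theory of fluids the constraint is usually restored by a linear correction (see, for instance, \cite{fms}), but this correction need not be bounded in terms of the height. Theorem \ref{t-main} supplies a correction that is.

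\begin{thm}\label{t-trunc}
Let $1\le l\le n-1$ and $p\in(n-l,\infty)$. Let $v\in W^{1,p}_{\rm loc}(\rn)$ be a closed $l$-form with $\nabla v\in L^p$. Then, for every $\lambda>0$, there is a closed $l$-form $v_\lambda$ such that
$$\|v_\lambda\|_\infty\le C\lambda,\qquad \int_\rn|\nabla(v-v_\lambda)|^p\le C\int_{\{|v|>\lambda\}}|\nabla v|^p,$$
where $C$ depends only on $n$ and $p$. In particular, this holds for divergence-free vector fields and all $p\in(1,\infty)$.
\end{thm}

\begin{proof}
Let $X_0:=\min\{1,\lambda/|v|\}\,v$. Then $\|X_0\|_\infty\le\lambda$ and $|\nabla X_0|\le|\nabla v|$. Moreover, $\nabla X_0=\nabla v$ almost everywhere on $\{|v|\le\lambda\}$. Since $dv=0$,
$$\|dX_0\|_p\ls\|\nabla(v-X_0)\|_p\ls\left\|\one_{\{|v|>\lambda\}}\nabla v\right\|_p.$$
By Theorem \ref{t-main}, there is $X$ with $dX=dX_0$, $\|X\|_\infty\ls\lambda$ and $\|\nabla X\|_p\ls\|dX_0\|_p$. The form $v_\lambda:=X_0-X$ has the required properties.
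\end{proof}

\end{document}
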